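\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[scale=0.75]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\wh{\widehat}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}

\title{Brownian motions iterated \emph{ad libitum} are determined by their occupation measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The occupation measure of the composition of $n$ independent Brownian motions converges to a random measure $\phi$, introduced by Curien and Konstantopoulos. We prove that $\phi$ almost surely determines each of the infinitely many Brownian motions on the interval where it is used, up to isometries of these intervals. Conversely, these paths determine $\phi$ up to translation. For finite $n$, the occupation measure determines $n$ and the $n-2$ outer motions. We also show that the Ray--Knight description fails from the second iteration on: for $2\le n\le\infty$, the local time is neither a Markov process nor a semimartingale in the space variable. Last, we prove the conjecture of Casse and Marckert on the measures which encode the limiting finite dimensional distributions.
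\end{abstract}

\section{Introduction}

Take independent two-sided Brownian motions (BM) $B_1,B_2,\dots$ vanishing at $0$. Set $I^{(n)}=B_1\circ\cdots\circ B_n$, and let $\phi_n$ be the image under $I^{(n)}$ of the Lebesgue measure on $[0,1]$. We start from the following results of Curien and Konstantopoulos \cite{CK}. (They compose in the opposite order, which gives the same law.)

\begin{pro}\label{pro:CK}
(1) For distinct non zero $t_1,\dots,t_k$, the vector $(I^{(n)}(t_i))_{i\le k}$ has a limit in distribution, which is the same for all choices of the $t_i$.\\
(2) The sequence $\phi_n$ converges in distribution to a random probability measure $\phi$, which a.s.\ has a continuous density with compact support.\\
(3) The image of $\phi$ under an independent BM is distributed as $\phi$.
\end{pro}

The limit in (1) is a sample of size $k$ from $\phi$, and $\phi$ is what stands for the BM iterated ad libitum. Casse and Marckert \cite{CM} showed that the gaps of such a sample form a mixture of independent exponential variables, directed by the invariant measure $\nu_k$ of an iterated function system. Beyond this, the law of $\phi$ has remained poorly understood, as noted in \cite{CC}. We address two basic questions. What does $\phi$ retain of the motions that produced it? Is its density a diffusion, like the local time of a single BM?

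The answer to the first question is that $\phi$ retains all the paths (Theorem \ref{theo:main}). Up to isometries, the one function $d\phi/dx$ and the infinite sequence $(B_k)$, each restricted to the interval where it is used, are measurable functions of each other. This has no counterpart for $n=1$: a BM conditioned on its local times is still random, and was described by Aldous \cite{Al} and by Warren and Yor \cite{WY} (see \cite{AHS,Dr} for recent developments). The closest results we know are those of Burdzy \cite{Bu}, who recovers $B_1$ and $B_2$ up to sign from the whole \emph{path} of $I^{(2)}$, and of Pemantle, Peres, Pitman and Yor \cite{PPPY}, who recover the range and the endpoint of a BM in dimension at least $3$ from the occupation measure of its spherical projection.

The answer to the second question is no (Theorem \ref{theo:RK}). Perkins \cite{Pe} proved that the density of $\phi_1$ is a semimartingale in the space variable. We prove that the densities of $\phi_2,\phi_3,\dots$ and $\phi$ are not semimartingales on any interval, and that they are not Markovian. This includes the local time of the usual iterated BM, studied in \cite{BK,CCFR,Xi}.

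The paper is organised as follows. Section \ref{sec:P} defines the local times. Section \ref{sec:G} contains the tools: a formula for quadratic functionals of weighted local times, and an injectivity property. In Section \ref{sec:R} we use them to extract from $\phi$ the occupation measure of a curve in $\R^{\mathbb N}$ whose first coordinate is $B_1$. This curve is simple, so it can be read off its occupation measure. Section \ref{sec:S} treats the local time as a process. In Section \ref{sec:N}, which is independent of the others, we prove the conjecture of \cite{CM}: the support of $\nu_k$ is the attractor of the iterated function system, and it is Lebesgue null (Theorem \ref{theo:CM}). Section \ref{sec:C} lists what is left open.

\section{The processes and their local times}\label{sec:P}

We write $|A|$ for the Lebesgue measure of $A$, $C_c$ for the continuous compactly supported functions on $\R$, and $p_u(w)=e^{-w^2/2u}/\sqrt{2\pi u}$. The local time at level $x$ of a BM $B$ is seen as a measure $\ell^x(dt)$ on the time axis; we use its jointly continuous version.

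A \emph{weight} is a function which is continuous on some compact interval $J$ and zero outside $J$. It is a \emph{positive weight on $J$} if $|J|>0$ and it is positive in the interior of $J$. For a weight $f$, set
\[Tf(x)=\int f(t)\,\ell^x(dt),\qquad\text{so that}\qquad \int\zeta(x)\,Tf(x)\,dx=\int\zeta(B(t))f(t)\,dt\]
for bounded Borel $\zeta$. Then $Tf\in C_c$. The operators attached to $B_k$ and $B'$ are denoted $T_k$ and $T'$. We use three classical facts.

\begin{itemize}
\item[(F1)] (Ray's theorem, see \cite[Chapter 6]{MP}.) A.s., $\ell^x(J)>0$ for every compact interval $J$ and every $x$ interior to $B(J)$. Hence $T$ sends positive weights on $J$ to positive weights on $B(J)$.
\item[(F2)] (See \cite{Pi}.) The local time at $x$ of a Brownian bridge of duration $u$ from $y$ to $y'$ exceeds $l\ge0$ with probability
\[\exp\Big(-\frac{(|y-x|+|y'-x|+l)^2-(y-y')^2}{2u}\Big).\]
So it is positive with positive probability, and its density on $(0,\infty)$ is bounded uniformly in $x$.
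\item[(F3)] (Last exit formula, see \cite[Chapter XII]{RY}.) For a BM run during $[a,b]$, let $\gamma_x$ be its last visit to $x$. For any predictable $Z\ge0$,
\[\E\big[Z_{\gamma_x};\ x\text{ is visited}\big]=\E\int_a^bZ_t\sqrt{\frac{2}{\pi(b-t)}}\;\ell^x(dt).\]
\end{itemize}

Fix $n\in\{1,2,\dots,\infty\}$. If $n$ is finite, set $L_{n+1}=\1_{[0,1]}$ and $L_k=T_kL_{k+1}$ for $k\le n$. Then $L_1$ is the density of $\phi_n$, and for $k\le n$,
\begin{equation}\label{eq:L}
L_k=T_kL_{k+1},\qquad L_{k+1},B_1,\dots,B_k\text{ are independent}.
\end{equation}
If $n=\infty$, Proposition \ref{pro:CK}(3) and Kolmogorov's extension theorem provide a sequence $(L_k)$ satisfying \eqref{eq:L} for all $k$, each $L_k$ being distributed as the density of $\phi$. In all cases, $L_k$ is a positive weight on an interval $J_k$, and $J_k=B_k(J_{k+1})$. This follows from (F1) and, for $n=\infty$, from the next lemma.

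\begin{lem}\label{lem:inf}
Let $n=\infty$.\\
(1) A.s., $L_k$ is a positive weight on some interval $J_k$.\\
(2) Let $\lambda_k$ be the uniform law on $J_k$ for all $k$, or the uniform law on $[0,1]$ for all $k$. As $m\to\infty$, the image of $\lambda_{m+1}$ under $I^{(m)}$ converges weakly, in probability, to $L_1(x)dx$.
\end{lem}

\begin{proof}
(1) We borrow an argument of Kiss and Solecki \cite{KS}. Let $J_k$ be the closure of the leftmost longest component of $\{L_k>0\}$, and $J_k^*$ the convex hull of the support of $L_k$. By (F1), $|J_1|\ge|I^{(m)}(J_{m+1})|$, and clearly $|J_1^*|\le|I^{(m)}(J^*_{m+1})|$. By scaling, $\E\log|B(J)|=\frac12\log|J|+c$ for any deterministic interval $J$, where $c$ is a finite constant. Therefore
\[0\le\E\big[\log(|J_1^*|/|J_1|)\,\big|\,L_{m+1}\big]\le2^{-m}\log(|J^*_{m+1}|/|J_{m+1}|).\]
The right side tends to $0$ in probability, so $J_1=J_1^*$ a.s.

(2) The signed measure $\eta_k=\lambda_k-L_k\,dx$ has no atom and has total mass $0$. Its law does not depend on $k$. For bounded continuous $\zeta$, put $c_m(s,t)=\E[\zeta(I^{(m)}(s))\zeta(I^{(m)}(t))]$. Then
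\[\E\Big(\int\zeta\circ I^{(m)}\,d\eta_{m+1}\Big)^2=\E\iint c_m\,d\eta_1\,d\eta_1 .\]
By Proposition \ref{pro:CK}(1), $c_m$ converges boundedly to a constant off the diagonal and the axes. So the right side tends to $0$.
\end{proof}

\section{Weighted local times: general considerations}\label{sec:G}

This section concerns a single BM $B$. Results stated for deterministic weights extend, by conditioning, to random weights independent of $B$.

\paragraph{Notations.} Times range over a fixed interval $[-R,R]$. Constants $C$ may depend on $R$ and on the order of the moment considered, but not on the step $h>0$. For a function $F$ of a level $z$, set
\[\delta F(z)=F(z+\tfrac h2)-F(z-\tfrac h2),\qquad\mu F(z)=\tfrac12\big(F(z+\tfrac h2)+F(z-\tfrac h2)\big).\]
These operators satisfy the Leibniz rule $\delta(F_1F_2)=\delta F_1\,\mu F_2+\mu F_1\,\delta F_2$. Let $D^z=\ell^{z+h/2}-\ell^{z-h/2}$, so that $\delta Tf(z)=\int f\,dD^z$. Last, let
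\[\rho_h(u)=\frac{p_u(0)-p_u(h)}{h}=h^{-2}\rho_1(u/h^2),\qquad u>0 .\]
This is a probability density, since $\int_0^\infty(p_u(0)-p_u(w))\,du=|w|$.

\subsection{Moments and diagrams}

We compute moments by applying difference operators to Kac's formula, a standard method (see e.g.\ \cite{CLMR}). Take $m$ \emph{vertices}, the $i$th having a time $t_i$ and a level $z_i$. Add a \emph{root}, with time $0$ and level $0$. Sort the vertices by time and join consecutive ones. Each of the $m$ edges has a \emph{lag} $u>0$ and a level difference $w$ (later end minus earlier end). Once the order is fixed, the lags can replace the times as integration variables. Kac's formula reads
\[\E\prod_{i=1}^m\ell^{z_i}(dt_i)=\prod_{\text{edges}}p_u(w)\;dt_1\cdots dt_m .\]

Now \emph{mark} some vertices other than the root, that is, replace $\ell^{z_i}$ by $D^{z_i}$ for them. By the Leibniz rule the density becomes a finite sum. In each term, every marked vertex gives $\delta$ to one of its edges, and $\mu$ to the other one if there is one. A \emph{diagram} is an order of the vertices together with such a choice.

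The \emph{degree} $d\in\{0,1,2\}$ of an edge is the number of $\delta$'s it receives. Its factor is $\pm\delta^d\mu^{d'}p_u(w)$, with a minus sign when its earlier end gives it $\delta$. Its \emph{mass} is the integral over $u\in(0,R]$ of the absolute value of this factor. Removing the edges of degree $0$ splits the diagram into \emph{blocks}. A block without the root which contains a marked vertex has at least two vertices.

\begin{lem}\label{lem:edge}
(1) The factor of an edge of degree $0$ is at most $u^{-1/2}$. Its integral over a set of lags of measure $\varepsilon$ is thus at most $2\sqrt\varepsilon$.\\
(2) For $d\in\{1,2\}$ and any $d'$, the factor $\delta^d\mu^{d'}p_u(w)$ has mass at most $2h$.\\
(3) An edge of degree $2$ has mass at most $Ch^2/(h+|w|)$. If $w=0$, its factor is $2h\rho_h(u)$.
\end{lem}

\begin{proof}
(1) is clear, and (2) follows from $\int_0^\infty|p_u(w)-p_u(w')|\,du=\big||w|-|w'|\big|$. In (3) the factor is $-\delta^2p_u(w)$, and by (2) we may assume $|w|>2h$. Then use $\delta^2p_u(w)=\int(h-|y|)_+\,p_u''(w+y)\,dy$ and
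\[\int_0^\infty|p_u''(w)|\,du=2\int_0^\infty|\partial_up_u(w)|\,du=4\max_up_u(w)=C/|w|.\qedhere\]
\end{proof}

With $m$ marked vertices, at least $m/2$ edges have positive degree. Hence, for any bounded Borel $F$ on $[-R,R]^m$ and any $z$,
\begin{equation}\label{eq:mom}
\Big|\E\int F\,d(D^z)^{\otimes m}\Big|\le C\|F\|_\infty h^{m/2}.
\end{equation}
By Kolmogorov's criterion, $Tf$ is a.s.\ H\"older continuous of every order less than $1/2$.

\subsection{Quadratic functionals}

For a bounded symmetric Borel function $\psi$ on $\R^2$ with compact support, set
\[G_h[\psi](x)=\frac1{4h}\iint\psi(s,t)\,D^x(ds)\,D^x(dt).\]
After integration in $x$, only the pairs of times at distance of order $h^2$ contribute. It will be essential that this holds with no regularity assumption on $\psi$.

\begin{pro}\label{pro:quad}
Let $(\psi_h)$ be random symmetric Borel functions, independent of $B$. Assume that a.s.\ they are bounded and supported in a compact set, uniformly in $h$. Let $\zeta$ be a random element of $C_c$, which may depend on $B$ and $(\psi_h)$. Then, in probability,
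\[\int\zeta(x)\,G_h[\psi_h](x)\,dx-\int\zeta(B(s))\int_0^\infty\psi_h(s,s+u)\rho_h(u)\,du\,ds\xrightarrow[h\to0]{}0 .\]
\end{pro}

\begin{proof}
By conditioning we may take $\psi=\psi_h$ deterministic, with $|\psi|\le1$ and support in $[-R,R]^2$. Suppose first that $\zeta$ is deterministic. The two terms are
\begin{align*}
U&=\frac1{2h}\int dx\,\zeta(x)\iint_{s<t}\psi(s,t)D^x(ds)D^x(dt),\\
V&=\int dx\,\zeta(x)\int\ell^x(ds)\int_0^\infty\psi(s,s+u)\rho_h(u)\,du .
\end{align*}

The moment $\E U^2$ has prefactor $(2h)^{-2}$ and four marked vertices: $s<t$ at level $x$, and $s'<t'$ at level $x'$. Diagrams with at least three edges of positive degree contribute $O(h)$. In the others, two edges of degree $2$ pair the four vertices. If they join primed to unprimed vertices, the contribution is at most
\[C\iint|\zeta(x)\zeta(x')|\frac{h^2}{(h+|x-x'|)^2}\,dx\,dx'=O(h).\]
Otherwise their factors are $2h\rho_h(t-s)$ and $2h\rho_h(t'-s')$.

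The moment $\E UV$ has prefactor $(2h)^{-1}$, two marked vertices $s<t$ and an unmarked one $s'$. Diagrams with two edges of degree $1$ contribute $O(h)$. In the others, $s$ and $t$ are joined by an edge with factor $2h\rho_h(t-s)$.

Thus each of $\E U^2$, $\E UV$ and $\E V^2$ equals, up to $O(h)$,
\[\int\zeta(x)\zeta(x')\rho_h(u)\rho_h(u')\Big(\iint\psi(s,s+u)\psi(s',s'+u')P(s,s')\,ds\,ds'\Big)dx\,dx'\,du\,du'.\]
Here $P$ is the product of the two factors of degree $0$, or is $0$ if the times fit none of the retained diagrams. For $\E V^2$, it is the density $P_0$ of $\E[\ell^x(ds)\ell^{x'}(ds')]$. In the two other cases, for fixed $x,x'$, we have $P\to P_0$ a.e.\ as $(h,u,u')\to0$. By Lemma \ref{lem:edge}(1), $P$ is bounded in $L^{3/2}([-R,R]^2)$ uniformly in all parameters. So $\|P-P_0\|_{L^1}$ is bounded and tends to $0$. Since $\rho_h$ concentrates at $0$, the three moments differ by $o(1)$, and $\E(U-V)^2\to0$.

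Convergence in probability follows when $\zeta$ takes countably many values. A general $\zeta$ is within $\varepsilon$ of such a function in uniform norm, with supports in a random compact set not depending on $\varepsilon$. The resulting error is at most $\varepsilon$ times a tight family, because $\E\,G_h[\psi](x)^2\le C$ by \eqref{eq:mom}.
\end{proof}

For indicator weights, part (1) of the next statement is a form of the classical quadratic variation of local time \cite{BY,Pe}.

\begin{cor}\label{cor:qv}
Let $f,f_1,f_2$ be weights independent of $B$, and let $\zeta$ be any random element of $C_c$.\\
(1) In probability, $\frac1{4h}\int\zeta\,\delta Tf_1\,\delta Tf_2\to\int\zeta\,T(f_1f_2)$ as $h\to0$.\\
(2) Let $g=Tf$, let $K$ satisfy $\int_0^\infty(1+v)|K(v)|\,dv<\infty$, and set
\begin{equation}\label{eq:kappa}
\kappa_{h,M}(s)=\int_0^\infty\min\Big\{M,\frac{(g(s+h^2v)-g(s))^2}{h^2}\Big\}K(v)\,dv .
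\end{equation}
Then, for every $\varepsilon>0$,
\[\lim_{M\to\infty}\limsup_{h\to0}\,\P\Big(\Big|\int\zeta\,\kappa_{h,M}-4\int_0^\infty vK(v)\,dv\int\zeta\,T(f^2)\Big|>\varepsilon\Big)=0 .\]
\end{cor}

\begin{proof}
For (1), take $\psi(s,t)=\frac12(f_1(s)f_2(t)+f_2(s)f_1(t))$ in Proposition \ref{pro:quad}.

For (2), condition on $f$ and put $X_u(s)=(g(s+u)-g(s))^2/u$. By \eqref{eq:mom}, $\E X_u(s)^2\le C$ for all $u$ and $s$. Let $\zeta$ be deterministic. By (1) and the uniform continuity of $\zeta$, $\int\zeta X_u\to4\int\zeta\,T(f^2)$ as $u\to0$, in probability and hence in $L^1$. Since $\kappa_{h,\infty}=\int vK(v)X_{h^2v}\,dv$, dominated convergence settles the case $M=\infty$. Moreover, uniformly in $h$ and $s$,
\[\E|\kappa_{h,\infty}(s)-\kappa_{h,M}(s)|\le C\int_0^\infty v|K(v)|\min(1,v/M)\,dv\xrightarrow[M\to\infty]{}0 .\]
We pass to a random $\zeta$ as in the previous proof, using $\E|\kappa_{h,M}(s)|\le C$.
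\end{proof}

\subsection{Level sets}

\begin{lem}\label{lem:level}
Let $f$ be a positive weight on $[a,b]$, and $g=Tf$. A.s., for every compact set $S\subset\{g>0\}\setminus\{B(b)\}$,
\[\sup_y\big|\{x\in S:|g(x)-y|\le h\}\big|=O(h^{1/4})\quad\text{as }h\to0 .\]
In particular, a.s.\ $|\{g=y\}|=0$ for all $y>0$.
\end{lem}

\begin{proof}
Subtracting $B(a)$ only translates $g$, so we may assume that $B$ starts from $0$ at time $a$. Let $S_\eta$ be the set of $x\in[-1/\eta,1/\eta]$ whose last visit $\gamma_x$ before $b$ exists and lies in $[a+\eta,b-\eta]$. Then $S\subset S_\eta$ for small $\eta$. Indeed, $B$ avoids $S$ near time $b$, and $\sup_x\int_a^{a+\eta}f\,d\ell^x<\min_Sg$ for small $\eta$.

Fix $\eta$ and $x\ne x'$ in $[-1/\eta,1/\eta]$, and put $A_t=\int_a^tf\,d(\ell^x-\ell^{x'})$. If $\gamma_x>\gamma_{x'}$, then $g(x)-g(x')=A_{\gamma_x}$. As $f$ is bounded below on $[a+\eta,b-\eta]$, (F3) gives
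\[\P\big(x,x'\in S_\eta,\ \gamma_x>\gamma_{x'},\ |g(x)-g(x')|\le2h\big)\le C\,\E\int_a^b\1_{\{|A_t|\le2h\}}f(t)\,\ell^x(dt).\]
Between a visit to $x$ and the next visit to $x'$ we have $dA=f\,d\ell^x$, so such a stretch contributes at most $4h$ to the integral. By Doob's upcrossing inequality, the mean number of stretches is at most $C/|x-x'|$.

Exchange $x$ and $x'$ and integrate the bound $\min(1,Ch/|x-x'|)$. This shows that the set $\{(x,x')\in S_\eta^2:|g(x)-g(x')|\le2h\}$ has mean area $O(h\log(1/h))$. By Markov's inequality and the Borel--Cantelli lemma along $h=2^{-j}$, its area is a.s.\ $O(h^{1/2})$. For every $y$, it contains the square of the set $\{x\in S_\eta:|g(x)-y|\le h\}$.
\end{proof}

Call a weight $f$ \emph{diffuse} if it is a positive weight, is continuous on $\R$, and satisfies $|\{f=y\}|=0$ for all $y>0$. By Lemma \ref{lem:level}, $L_k$ is a.s.\ diffuse for every $k\le n$.

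\subsection{An injectivity property}

\begin{pro}\label{pro:inj}
If $f$ is diffuse, then a.s.\ the map $x\mapsto(T(f^k)(x))_{k\ge1}$ is injective on $\{Tf>0\}$.
\end{pro}

\begin{proof}
\emph{Step 1: a.s., $\ell^x(\{f=y\})=0$ for all $x$ and all $y>0$.} Let $A\subset[-R,R]$ be open, and let $e\in C_c$ satisfy $0\le e\le\1_A$. In $L^8(\P)$ we have $\|Te(x)\|\le C|A|^{1/2}$ by Lemma \ref{lem:edge}(1), and $\|Te(x)-Te(x')\|\le C|x-x'|^{1/2}$ by \eqref{eq:mom}. The latter norm is therefore also at most $C|A|^{1/4}|x-x'|^{1/4}$. Kolmogorov's criterion, and then monotone convergence as $e\uparrow\1_A$, give for fixed $r$
\[\E\sup_{|x|\le r}\ell^x(A)^8\le C|A|^2 .\]
Since $f$ is diffuse, $(0,\infty)$ is a union of $N$ open intervals whose preimages $A_1,\dots,A_N$ under $f$ have measure at most $C/N$. Then $\E\max_j\sup_{|x|\le r}\ell^x(A_j)^8\le C/N$, and we let $N\to\infty$.

\emph{Step 2: five independent coordinates.} We imitate the covering argument which excludes double points of BM in dimension $5$. Fix compact intervals $W_1,\dots,W_5\subset\{f>0\}\setminus\{0\}$ with rational ends, such that the sets $f(W_i)$ are disjoint. Choose continuous functions $F_i$ with $F_i(0)=0$, equal to $1$ on $f(W_i)$ and to $0$ on the other $f(W_j)$. Then
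\[T(F_i\circ f)(x)=\ell^x(W_i)+R_i(x),\]
where $R_i$ depends only on $B$ outside the interiors of $W_1,\dots,W_5$. We claim that a.s.\ there is no pair $(x,x')$ such that
\begin{equation}\label{eq:bad}
0<\ell^x(W_i)=R_i(x')-R_i(x),\qquad i=1,\dots,5 .
\end{equation}
All these functions of the level are H\"older of order $0.49$. If \eqref{eq:bad} holds with $|x|,|x'|<r$, then for all large $j$ there are $y,y'\in2^{-j}\mathbb Z\cap[-r,r]$ such that
\[\ell^y(W_i)>0,\qquad|\ell^y(W_i)+R_i(y)-R_i(y')|\le2^{-0.45j},\qquad i=1,\dots,5 .\]
Given $B$ outside the $W_i$, the five pieces are independent bridges. By (F2), the conditional probability that such $y,y'$ exist is $O(2^{2j}2^{-2.25j})$. This tends to $0$, which proves the claim. There are countably many choices of the $W_i$, so a.s.\ the claim holds for all of them.

\emph{Step 3.} Suppose that $Tf(x)>0$, $x'\ne x$, and $T(f^k)(x)=T(f^k)(x')$ for all $k\ge1$. By polynomial approximation, $T(F\circ f)(x)=T(F\circ f)(x')$ for every continuous $F$ with $F(0)=0$. By Step 1, the support of $\ell^x$ contains five non zero times at which $f$ takes distinct positive values. Surround them by intervals $W_i$ as in Step 2, so small that $B$ avoids $x'$ on them. Then \eqref{eq:bad} holds, a contradiction.
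\end{proof}

\section{Reconstruction of the Brownian motions}\label{sec:R}

\subsection{Main result}

Only the restriction of $B_k$ to $J_{k+1}$ enters into $L_1$. Moreover, moving $J_{k+1}$ by an isometry, and changing $B_k$ and $B_{k+1}$ accordingly, does not affect $B_k\circ B_{k+1}$. We remove this freedom by a normalisation.

Let $\sigma_1$ be the translation sending $[0,|J_1|]$ onto $J_1$. Given $\sigma_k$, let $\sigma_{k+1}$ be the isometry of $\R$ sending $[0,|J_{k+1}|]$ onto $J_{k+1}$ for which the path
\[\wh B_k=\sigma_k^{-1}\circ B_k\circ\sigma_{k+1}:\ [0,|J_{k+1}|]\to[0,|J_k|]\]
ends higher than it starts. It is a.s.\ well defined, because $B_k$ is independent of $J_{k+1}$. Set $\wh L_k=L_k\circ\sigma_k$.

\begin{theo}\label{theo:main}
(1) For $n=\infty$, the function $\wh L_1$ and the sequence $(\wh B_k,k\ge1)$ are a.s.\ measurable functions of each other.\\
(2) For $3\le n<\infty$, the same is true of $\wh L_1$ and $(\wh B_1,\dots,\wh B_{n-2},\wh L_{n-1})$.\\
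(3) The laws of $\phi_1,\phi_2,\dots$ and $\phi$ are mutually singular.
\end{theo}

\begin{rem}
The limiting exchangeable sequence of \cite{CK,CM} has empirical measure $\phi$. So it also determines all the $\wh B_k$.
\end{rem}

\subsection{Visible weights}

Let $B$ be a BM and $\cH$ a $\sigma$-field independent of $B$. Let $\sigma$ be an arbitrary random isometry of $\R$, and $\cG$ an arbitrary $\sigma$-field containing the null sets; $\cG$ represents what is observed. An $\cH$-measurable weight $e$ is \emph{visible} if $(Te)\circ\sigma$ is $\cG$-measurable. Equivalently, $\int(\zeta\circ\sigma^{-1})\,Te$ is $\cG$-measurable for every deterministic $\zeta\in C_c$.

\begin{lem}\label{lem:prod}
A product of visible weights is visible. If $e_1,\dots,e_d\in C_c$ are visible, and $F$ is continuous on $\R^d$ with $F(0)=0$, then $F(e_1,\dots,e_d)$ is visible.
\end{lem}

\begin{proof}
We have $(\delta Te_1\,\delta Te_2)\circ\sigma=\delta(Te_1\circ\sigma)\,\delta(Te_2\circ\sigma)$, since a reflection changes both signs. So the first claim follows from Corollary \ref{cor:qv}(1), with test function $\zeta\circ\sigma^{-1}$. For the second, approximate $F$ locally uniformly by polynomials without constant term.
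\end{proof}

The next lemma is the central step. The quadratic variation of a visible weight is taken along the time axis, which is not observed. Its density is nevertheless visible.

\begin{lem}\label{lem:key}
Let $B'$ be a BM and $e\ge0$ a weight, independent of each other and both $\cH$-measurable. If $T'e$ is visible, then $T'(e^k)$ is visible for every $k\ge1$.
\end{lem}

\begin{proof}
It suffices to treat $k=2$, for all such $e$. The general case then follows by induction, from $2e^{k+1}=(e+e^k)^2-e^2-(e^k)^2$.

Put $g=T'e$ and
\[\psi(s,t)=g(s)g(t)\min\big\{M,(g(t)-g(s))^2/h^2\big\}.\]
For fixed $h$ and $M$, this is a uniform limit of finite sums $\sum_{i,j\ge1}c_{ij}\,g(s)^ig(t)^j$ with deterministic coefficients. The powers of $g$ are visible, so $G_h[\psi]\circ\sigma$ and $G_{2h}[\psi]\circ\sigma$ are $\cG$-measurable.

The density $\rho_1$ has infinite mean, so we combine the steps $h$ and $2h$. With $z=e^{-1/2v}$, let
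\[K(v)=2\rho_1(v)-\rho_2(v)=\tfrac12\,p_v(0)\,(1-z)^2(3+2z+z^2).\]
This function is positive, integrable, and $O(v^{-5/2})$ at infinity. Let $\zeta\in C_c$ be deterministic and $\tilde\zeta=\zeta\circ\sigma^{-1}$. For fixed $M$, Proposition \ref{pro:quad} gives, in probability as $h\to0$,
\begin{align*}
\int\tilde\zeta\,\big(2G_h[\psi]-G_{2h}[\psi]\big)&=\int\tilde\zeta(B(s))\int_0^\infty\psi(s,s+h^2v)K(v)\,dv\,ds+o(1)\\
&=\int\tilde\zeta(B(s))\,g(s)^2\,\kappa_{h,M}(s)\,ds+o(1),
\end{align*}
with $\kappa_{h,M}$ as in \eqref{eq:kappa}. The second line uses the uniform continuity of $g$.

The left side is $\cG$-measurable. Apply Corollary \ref{cor:qv}(2) to $B'$ and $e$, with the random test function $(\tilde\zeta\circ B)g^2$. Since $\int vK>0$, we find that $\int(\tilde\zeta\circ B)\,g^2\,T'(e^2)$ is $\cG$-measurable. Thus $g^2T'(e^2)$ is visible.

By Lemma \ref{lem:prod}, so is $g^2T'(e^2)/(g^2+\varepsilon)$. As $\varepsilon\downarrow0$ this increases to $T'(e^2)$, because $e\ge0$ forces $T'(e^2)$ to vanish wherever $g$ does. Hence $T'(e^2)$ is visible.
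\end{proof}

\begin{pro}\label{pro:step}
Let $f$ be a random diffuse weight and $B,B'$ two BM, all three independent. Let $g=T'f$, with support $J$, and let $\sigma$ be any random isometry. Let $\sigma'$ be the isometry from $[0,|J|]$ onto $J$ for which $\sigma^{-1}\circ B\circ\sigma'$ ends higher than it starts. Then $\sigma^{-1}\circ B\circ\sigma'$ and $g\circ\sigma'$ are a.s.\ measurable functions of $(Tg)\circ\sigma$.
\end{pro}

\begin{proof}
Let $\cH$ be generated by $(f,B')$, and $\cG$ by $(Tg)\circ\sigma$ and the null sets. By Lemma \ref{lem:key}, all the $Y_k=T'(f^k)$ are visible. Consider the continuous curve
\[\Gamma(t)=\big(\sigma^{-1}(B(t)),Y_1(t),Y_2(t),\dots\big),\qquad t\in J,\]
and let $\Pi$ be the image under $\Gamma$ of the Lebesgue measure on $J$. For $\zeta\in C_c$ and $F$ bounded and continuous on $\R^d$, Lemma \ref{lem:prod} shows that
\[\int\zeta(\sigma^{-1}(B(t)))\,F(Y_1(t),\dots,Y_d(t))\min(1,NY_1(t))\,dt\]
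is $\cG$-measurable. Let $N\to\infty$. Since $Y_1=g$ is positive exactly on the interior of $J$, we see that $\Pi$ is $\cG$-measurable.

The curve $\Gamma$ is a.s.\ injective. Indeed, $(Y_k)_k$ is non zero on the interior of $J$, and injective there by Proposition \ref{pro:inj}. It vanishes at the two ends of $J$, where $B$ takes different values.

Hence the support of $\Pi$ is an arc. This arc has exactly two injective continuous parametrisations by $[0,|J|]$ which send the Lebesgue measure to $\Pi$, one from each end. The one whose first coordinate ends higher than it starts is $\Gamma\circ\sigma'$. So, on the Borel set of injective curves normalised in this way, the Borel map from a curve to its occupation measure is injective. By the Lusin--Souslin theorem its inverse is Borel. Thus $\Gamma\circ\sigma'$ is $\cG$-measurable, and we keep its first two coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

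If $k+2\le n$, the weight $L_{k+2}$ is diffuse. By \eqref{eq:L}, Proposition \ref{pro:step} applies to $(f,B',B,\sigma)=(L_{k+2},B_{k+1},B_k,\sigma_k)$. It shows that $(\wh B_k,\wh L_{k+1})$ is a function of $\wh L_k$. Induction on $k$ gives one direction of (1) and of (2).

Conversely, for finite $n$, the measure $\wh L_1dx$ is the image of $\wh L_{n-1}dx$ under $\wh B_1\circ\dots\circ\wh B_{n-2}$. For $n=\infty$, Lemma \ref{lem:inf}(2) shows that it is the limit in probability of the image of the uniform law on $[0,|J_{m+1}|]$ under $\wh B_1\circ\dots\circ\wh B_m$.

For (3), let $n$ be random, independent of the motions, and give positive probability to each of $1,2,\dots,\infty$. It suffices to show that $n$ is a function of $\wh L_1$. Put $N_k=(L_k-L_k^2)^2$. This function vanishes for $k=n+1$, and has a positive integral for $k\le n$. We prove by induction that $\wh L_1$ determines the event $\{n\ge k+1\}$, and determines $\wh L_k$ on this event.

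For $k=1$, Lemma \ref{lem:prod} shows that $\wh L_1$ determines $(T_1N_2)\circ\sigma_1$, which vanishes if and only if $n=1$. Assume the claim for $k$. Given $n\ge k+1$, Lemma \ref{lem:key} shows that $\wh L_k$ determines $(T_kT_{k+1}N_{k+2})\circ\sigma_k$, which vanishes if and only if $n=k+1$. Given $n\ge k+2$, it determines $\wh L_{k+1}$ by Proposition \ref{pro:step}. This proves the claim for $k+1$. \qed

\section{The local time as a process in the space variable}\label{sec:S}

\subsection{Main result}

\begin{theo}\label{theo:RK}
Let $2\le n\le\infty$ and $\alpha<\beta$. The process $(L_1(x),\ \alpha\le x\le\beta)$ is\\
(1) not a Markov process, even an inhomogeneous one;\\
(2) not a semimartingale, in any filtration.
\end{theo}

By Corollary \ref{cor:qv}(1), $L_1$ has a finite non zero quadratic variation, so the order of its variation cannot prove (2). The idea is the following. The Ray--Knight theorems rest on the fact that the path below level $x$ does not reveal the durations of the excursions above $x$. Here the weight $L_2$ acts as a clock which keeps running during these excursions. We build from it predictable integrands which tend to $0$ uniformly, but whose integrals against $L_1$ do not.

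In this section we write $B=B_1$, $f=L_3$, $g=L_2=T_2f$ and $L=L_1=Tg$. Apply Corollary \ref{cor:qv}(1) to $g$ and $g^k$, with $\zeta$ supported inside a given interval. By induction on $k$, for every non degenerate interval $Q$,
\begin{equation}\label{eq:local}
\text{the restrictions to $Q$ of the $T(g^k)$, $k\ge1$, are a.s.\ functions of $L|_Q$.}
\end{equation}

\subsection{Proof of Theorem \ref{theo:RK}(1)}

Fix $x\in(\alpha,\beta)$, and let $\nu$ be the image under $g$ of the measure $g(t)\ell^x(dt)$. It has compact support and moments $T(g^{k+1})(x)$. By \eqref{eq:local}, it is a function of $L|_{[\alpha,x]}$, and also of $L|_{[x,\beta]}$. If $L$ were Markov, $\nu$ would be independent of itself given $L(x)$, hence a function of $L(x)$.

There are deterministic compact intervals $W_1,W_2\subset\R\setminus\{0\}$ such that, with positive probability, $g$ is positive on both and $g(W_1)\cap g(W_2)=\emptyset$. Condition on such a $g$, and on $B$ outside $W_1\cup W_2$. The variables $A_i=\int_{W_i}g\,d\ell^x$ are then independent. Up to additive constants, $L(x)$ equals $A_1+A_2$ and $\nu(g(W_1))$ equals $A_1$. So $A_1$ would be a Borel function of $A_1+A_2$, and $(A_1,A_2)$ would lie in a Lebesgue null set.

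Each $A_i$ is positive with positive probability, by (F2). To get a contradiction, it remains to check that its law is absolutely continuous on $(0,\infty)$. Write $W_i=[a,b]$ and $A(t)=\int_a^tg\,d\ell^x$, and let $N\subset(0,\infty)$ be a null set. Then $\int_a^b\1_N(A(t))g(t)\,\ell^x(dt)\le|N|=0$. By (F3), $\P(A(b')\in N)=0$ for an unconditioned BM and any $b'<b$. The same holds for the bridge, by absolute continuity on $[a,b']$. Finally $A(b)=A(b')$ for rational $b'$ close to $b$, since a.s.\ $B(b)\ne x$. \qed

\subsection{Proof of Theorem \ref{theo:RK}(2)}

Let $b=\max J_3$. The range of $g$ is $[0,\max g]$. By countability, there is a deterministic continuous $\chi\ge0$, with compact support in $(0,\infty)$, such that the event
\[\Omega_0=\{\chi\circ g\not\equiv0,\ \ g(B_2(b))\notin\operatorname{supp}\chi\}\]
has positive probability. For $M>0$, set
\[\psi(s,t)=\chi(g(s))\,\chi(g(t))\Big(M-\frac{(g(t)-g(s))^2}{h^2}\Big)_+ .\]
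Apply Lemma \ref{lem:level} to $B_2$, with $S=g^{-1}(\operatorname{supp}\chi)$. A.s.\ on $\Omega_0$, it gives
\begin{equation}\label{eq:small}
\sup_s|\{t:\psi(s,t)\ne0\}|=O(h^{1/4}).
\end{equation}
Let $\Lambda_h=h\mathbb Z\cap[\alpha+3h,\beta-h]$, and define
\[H_x=G_h[\psi](x-h)-G_h[\psi](x-2h),\qquad Z_h=\sum_{x\in\Lambda_h}H_x\,\big(L(x+\tfrac h2)-L(x-\tfrac h2)\big).\]
Approximate $\psi$ by polynomials as in Lemma \ref{lem:key} and use \eqref{eq:local}. This shows that $H_x$ is a function of $L|_{[\alpha,x-h/2]}$. Thus $Z_h$ is the integral of a simple predictable process against $L$.

Write $\E'$ for the expectation over $B$, with $(f,B_2)$ frozen. In the next lemma and its proof, constants may depend on $g$ and $M$.

\begin{lem}\label{lem:three}
A.s.\ on $\Omega_0$, for fixed $M$ and $h\to0$:\\
(a) for every even $m$, $\E'H_x^m=O(h^{m/18})$, uniformly in $x$;\\
(b) $\E'Z_h^2=O(1)$;\\
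(c) $\E'Z_h=-\frac12\int\zeta\,\kappa_{h,M}+o(1)$. Here $\zeta(s)=\P(B(s)\in[\alpha,\beta])\,g(s)\,\chi(g(s))^2$, and $\kappa_{h,M}$ is given by \eqref{eq:kappa} for a universal $K$ with $\int(1+v)|K|<\infty$ and $\int vK=8$.
\end{lem}

We first deduce the theorem. Suppose that $L$ is a semimartingale on $[\alpha,\beta]$. By (a) with $m=20$ and a union bound, $\max_{x\in\Lambda_h}|H_x|\le h^{1/200}$ with conditional probability tending to $1$ on $\Omega_0$. If simple predictable processes tend to $0$ uniformly, their integrals against a semimartingale tend to $0$ in probability \cite[Chapter IV]{RY}. Apply this to $H$ truncated at $\pm h^{1/200}$. We get $Z_h\to0$ in probability on $\Omega_0$.

By (b), $\E'Z_h\to0$ in probability on $\Omega_0$, and this holds for every $M$. By (c) and Corollary \ref{cor:qv}(2), applied to $B_2$ with $\zeta$ defined at $0$ by continuity, it follows that $\int\zeta\,T_2(f^2)=0$ a.s.\ on $\Omega_0$. But $\zeta\ge0$ is not identically zero on $\Omega_0$, and $T_2(f^2)>0$ wherever $g>0$. This contradiction proves Theorem \ref{theo:RK}(2).

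\begin{proof}[Proof of Lemma \ref{lem:three}]
Each factor $H_x$ brings a prefactor $(4h)^{-1}$ and a \emph{couple} of marked vertices $(s,t)$, weighted by $\psi(s,t)$. Their common level is $x-h$ with sign $+$, or $x-2h$ with sign $-$. Each increment of $L$ brings one marked vertex $r$ at level $x$, weighted by $g(r)$.

Fix a diagram and sum it over the levels of its couples. The \emph{crude bound} on the result is the product of the bounds on the masses in Lemma \ref{lem:edge}. It can be improved in either of two ways.

\emph{Separation.} List the blocks as follows: that of the root, then those on its right going outwards, then those on its left going outwards. Call a block \emph{constrained} if it contains a member of a couple whose other member is in an earlier block. Then each constrained block improves the crude bound by a factor $h^{1/8}$.

To see this, fix the lags of the edges of positive degree. Each block without the root is attached, on the side of the root, by an edge of degree $0$. Changing the lag of this edge translates the block and moves no earlier block. Integrate these lags, from the last block to the first. For a constrained block, \eqref{eq:small} confines the lag to a set of measure $O(h^{1/4})$, and Lemma \ref{lem:edge}(1) applies.

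\emph{Cancellation.} Call a block \emph{closed} if it consists of exactly one couple. Then $N$ closed blocks improve the crude bound by a factor $h^{N/2}$.

Indeed, the inner edge of a closed block does not depend on the level of the block. The signed sum over this level is thus an operator $\delta$ acting on the adjacent edges, which have degree $0$. By the Leibniz rule, each closed block gives one $\delta$ to one of them. An edge receives at most two. So in each resulting term, at least $N/2$ of these edges have mass $O(h)$.

\smallskip
(a) There are $2m$ marked vertices and $2m$ edges. Let $m-q$ be the number of edges of degree $0$, which is also the number of blocks without the root. These blocks have at least two vertices, so $q\ge0$. With the prefactor, the crude bound is $O(h^q)$.

Call \emph{pairs} the blocks of two vertices without the root. Counting vertices shows that there are at least $m-3q$ pairs. So at most $6q$ marked vertices lie outside pairs. Suppose that $N$ pairs are closed and $N'$ are not. The $2N'$ vertices of the latter belong to at least $N'$ couples split between two blocks. For all but at most $6q$ of these couples, the later of the two blocks is a pair. So at least $(N'-6q)/2$ blocks are constrained.

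The diagram is therefore both $O(h^{\theta_1})$ and $O(h^{\theta_2})$, with
\[\theta_1=q+\frac{N'-6q}{16},\qquad\theta_2=q+\frac N2 .\]
Since $16\theta_1+2\theta_2=12q+N+N'\ge m$, one of these exponents is at least $m/18$.

\smallskip
(b) The prefactor is $O(h^{-2})$, and we sum over $O(h^{-2})$ values of $(x,x')$. The marked vertices are $s,t,r$ and $s',t',r'$. Diagrams with at least four edges of positive degree contribute $O(1)$. In the others, three edges of degree $2$ pair the six vertices, and one of them joins a primed vertex to an unprimed one. By Lemma \ref{lem:edge}(3), the crude bound is
\[Ch^{-2}\sum_{x,x'\in\Lambda_h}\frac{h^4}{h+|x-x'|}=O(\log(1/h)).\]
Either $\{s,t\}$ is a closed block, or some block is constrained. In both cases we gain a power of $h$, so these diagrams contribute $o(1)$.

\smallskip
(c) Restrict to $s<t$, so that the prefactor is $(2h)^{-1}$. We sum over $O(h^{-1})$ values of $x$, and the marked vertices are $s,t,r$. Diagrams with three edges of positive degree contribute $O(h)$. The others have one edge of degree $2$ and one of degree $1$, and their crude bound is $O(1)$. If the edge of degree $1$ touches the root, then $\{s,t\}$ is closed or some block is constrained, and the contribution is $o(1)$.

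There remain the diagrams in which $s,t,r$ form one block. Set
\[p^{[1]}_v(w)=\tfrac12\big(p_v(w+1)-p_v(w-1)\big),\qquad p^{[2]}_v(w)=2p_v(w)-p_v(w+1)-p_v(w-1).\]
Let the two inner edges, in time order, have lags $h^2v_1,h^2v_2$ and level differences $hw_1,hw_2$. Sum over the two choices of the middle vertex. By scaling, the inner edges give the finite signed measure
\begin{equation}\label{eq:inner}
h^2\Big(p^{[2]}_{v_1}(w_1)\,p^{[1]}_{v_2}(w_2)-p^{[1]}_{v_1}(w_1)\,p^{[2]}_{v_2}(w_2)\Big)dv_1\,dv_2 ,
\end{equation}
which does not depend on $x$.

The edge to the root has factor $\mu p_u(x-ih)$, with $i\in\{0,1,2\}$. The sum $h\sum_{x\in\Lambda_h}\mu p_u(x-ih)$ is $O(u^{-1/2})$, and converges to $\varpi(u)=\P(B(u)\in[\alpha,\beta])$. For fixed $v_1,v_2$, the times $s,t,r$ are within $O(h^2)$ of each other. By dominated convergence, at the cost of $o(1)$ we may replace this sum by $\varpi(s)$ and $g(r)$ by $g(s)$, and let $s$ range over $\R$.

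Let $x-jh$, $j\in\{1,2\}$, be the level of the couple. The function $p_v^{[1]}$ is odd, $p_v^{[2]}$ is even, and $\int_0^\infty p^{[1]}_v(j)\,dv=-1$ for both values of $j$. The orders $s<t<r$ and $r<s<t$ have $(w_1,w_2)=(0,j)$ and $(-j,0)$. After integration over $r$, their contributions do not depend on $j$, and they cancel in the signed sum. The order $s<r<t$ has $(w_1,w_2)=(j,-j)$. Hence \eqref{eq:inner} gives
\begin{equation}\label{eq:mean}
\E'Z_h=\frac12\int\varpi(s)g(s)\int_0^\infty\psi(s,s+h^2v)K(v)\,dv\,ds+o(1),
\end{equation}
where, with convolutions taken in the variable $v$,
\[K=-2\,p^{[1]}(1)*p^{[2]}(1)+2\,p^{[1]}(2)*p^{[2]}(2).\]

Put $z=e^{-\sqrt{2\lambda}}$. The Laplace transform of $v\mapsto p_v(w)$ is $z^{|w|}/\sqrt{2\lambda}$. Therefore
\begin{equation}\label{eq:lap}
\int_0^\infty e^{-\lambda v}K(v)\,dv=-\frac{(1-z^2)^2(1-z)^2}{2\lambda}\sim-8\lambda\quad\text{as }\lambda\to0 .
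\end{equation}
Write the middle term as $\sum_{i=0}^6c_iz^i/\lambda$. Inverting, $K(v)=\sum_ic_i\,\P(|B(1)|\ge i/\sqrt v)$. The polynomial $\sum_ic_iz^i$ vanishes to order $4$ at $z=1$, so $\sum_ic_ii^k=0$ for $0\le k\le3$. A Taylor expansion then gives $K(v)=O(v^{-5/2})$. Now \eqref{eq:lap} yields $\int K=0$ and $\int vK=8$.

Finally, in \eqref{eq:mean}, replace $\chi(g(s+h^2v))$ by $\chi(g(s))$ at the cost of $o(1)$. Write $(M-y)_+=M-\min(M,y)$ and use $\int K=0$. This gives (c).
\end{proof}

\section{The support of the parameter law}\label{sec:N}

We recall the objects of \cite[Section 4]{CM}. For a permutation $\tau$ of $\{0,\dots,k\}$ and $1\le i\le k$, let
\[E_{\tau,i}=\big\{1\le j\le k:\ \min(\tau(j-1),\tau(j))<i\le\max(\tau(j-1),\tau(j))\big\}.\]
For $c\in(0,\infty)^k$, define $F_\tau(c)=(F_{\tau,i}(c))_{i\le k}$ and $w_\tau(c)$ by
\[F_{\tau,i}(c)=\sum_{j\in E_{\tau,i}}\sqrt{2c_j},\qquad w_\tau(c)=\prod_{i=1}^k\frac{\sqrt{2c_i}}{2F_{\tau,i}(c)} .\]
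Casse and Marckert show that $\sum_\tau w_\tau=1$, and that the Markov chain jumping from $c$ to $F_\tau(c)$ with probability $w_\tau(c)$ has a unique invariant law $\nu_k$ on $[2,2k^2]^k$. The $k$ gaps between $k+1$ points sampled from $\phi$ are distributed as conditionally independent exponential variables, whose vector of rates has law $\nu_k$.

Let $\Theta_k$ be the decreasing limit of the iterates of $[2,2k^2]^k$ under $S\mapsto\bigcup_\tau F_\tau(S)$. It is conjectured in \cite{CM} that $\Theta_k$ is the support of $\nu_k$ and has Lebesgue measure zero. The first assertion is proved there for $k=2$.

\begin{theo}\label{theo:CM}
For every $k\ge1$, the support of $\nu_k$ is $\Theta_k$. This set has upper box dimension strictly less than $k$, and in particular Lebesgue measure zero.
\end{theo}

\begin{proof}
Each $F_\tau$ is monotone and homogeneous of degree $1/2$. So it is $\frac12$-Lipschitz for the complete metric $d(c,c')=\max_i|\log(c_i/c_i')|$ on $(0,\infty)^k$. By Hutchinson's theorem \cite{Hu}, $\Theta_k$ is the only non empty compact set $S$ with $S=\bigcup_\tau F_\tau(S)$. The support of $\nu_k$ solves this equation, because $\nu_k$ is invariant and the $w_\tau$ are positive. This proves the first assertion.

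Next we show that $w_\tau$ is a Jacobian. Write $\bar x_i=x_1+\dots+x_i$, with $\bar x_0=0$. The transpose of the matrix $(\1_{j\in E_{\tau,i}})_{i,j}$ sends $x$ to $\big(\pm(\bar x_{\tau(j)}-\bar x_{\tau(j-1)})\big)_j$. Each $x_i$ is an integer combination of these numbers, so the determinant is $\pm1$. Hence $F_\tau$ is a diffeomorphism onto its image, with absolute Jacobian $\prod_i(2c_i)^{-1/2}$. For the measure $\Lambda(dc)=\prod_idc_i/c_i$ and any Borel set $S$, we get
\begin{equation}\label{eq:jac}
\Lambda(F_\tau(S))=\int_Sw_\tau\,d\Lambda,\qquad\text{so that}\qquad\sum_\tau\Lambda(F_\tau(S))=\Lambda(S).
\end{equation}

Let $\iota$ reverse the order of the coordinates. Then $\iota\circ F_\tau=F_{k-\tau}$, so $\iota(\Theta_k)=\Theta_k$. Also $F_\tau\circ\iota=F_{\tau^*}$, where $\tau^*(j)=\tau(k-j)$, and $\tau^*\ne\tau$. Let $S_r$ be the closed $r$-neighbourhood of $\Theta_k$ for $d$. It is invariant under $\iota$, so $F_{\tau^*}(S_r)=F_\tau(S_r)$: the images of $S_r$ coincide two by two.

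By compactness, there is $\varepsilon\in(0,1)$ with the following property. For all $\tau$, $c\in\Theta_k$ and $r\le1$, the image under $F_\tau$ of the ball of radius $r$ at $c$ contains the ball of radius $\varepsilon r$ at $F_\tau(c)$. So $S_{\varepsilon r}\subset\bigcup_\tau F_\tau(S_r)$, and \eqref{eq:jac} gives
\[\Lambda(S_{\varepsilon r})\le\tfrac12\Lambda(S_r).\]
Thus $\Lambda(S_r)=O(r^{\theta})$ with $\theta=\log2/\log(1/\varepsilon)>0$, and the upper box dimension of $\Theta_k$ is at most $k-\theta$.
\end{proof}

\section{Conclusion}\label{sec:C}

Iteration forgets the initial times, by Proposition \ref{pro:CK}, but the limiting measure keeps every path used along the way. Two questions remain.

For finite $n$, Theorem \ref{theo:main} does not decide whether $\wh B_{n-1}$ is determined. At that stage all the coordinates $Y_k$ coincide, and our method only gives the occupation measure of the planar curve $(B_{n-1},L_n)$. We expect that reversing loops of this curve prevents reconstruction, but we have not proved it.

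One may also ask for an analogue of Theorem \ref{theo:main} for the iterated stable processes of \cite{CM}. There the quadratic variation would have to be replaced by a variation of higher order, and the curve to be recovered has jumps.

\end{document}
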